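\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}

\title[Solvability of groups with the MGSE property]{An elementary proof that finite groups with the minimal generating set exchange property are solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the generating sets of smallest size of a finite group $G$ satisfy the exchange axiom for the bases of a matroid. Lucchini and Medina Capilla proved, using the classification of finite simple groups, that $G$ is solvable. We give a short proof which needs only Sylow's theorem, the Frattini argument and the first properties of matroids. We also recover, by the same means, the complete list of these groups.
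\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and $d(G)$ stands for the least number of elements needed to generate $G$.

\begin{definition}
Let $d=d(G)$. We say that $G$ has the \emph{minimal generating set exchange} (MGSE) property if, given two generating tuples $(x_1,\dots,x_d)$ and $(y_1,\dots,y_d)$ of $G$, any one entry $x_i$ of the first can be replaced by a suitable entry $y_j$ of the second so that the resulting tuple still generates $G$.
\end{definition}

The problem of describing these groups was raised by Cameron, Lakshmanan and Ajith \cite{cam}. Cyclic groups and $p$-groups are examples. Lucchini \cite{alars} determined the solvable groups with the MGSE property and conjectured that there are no others. This was confirmed by Lucchini and Medina Capilla \cite[Theorem 1.2]{lmc}, and our aim is to give an elementary proof of their theorem.

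\begin{theorem}\label{theorem:main}
Every finite group with the MGSE property is solvable.
\end{theorem}

The proof in \cite{lmc} passes to a monolithic quotient with non-abelian socle and constructs two generating sets for which exchange fails. To do so it reworks the long proof of the generation theorem of Lucchini and Menegazzo \cite{lm}, using results on almost simple groups from \cite{nongen}. In this way it depends on the classification of finite simple groups.

We use no information about simple groups, and we work in $G$ itself. The proof has three steps. First, if $G$ is not cyclic, then its maximal subgroups are the hyperplanes of a matroid (Corollary \ref{cor:hyperplanes}). Second, a counting argument shows that every proper normal flat of this matroid is covered by a normal flat (Lemma \ref{lemma:normal}). Third, the Frattini argument shows that no normal flat can cover the solvable radical.

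Some related work should be mentioned. Apisa and Klopsch \cite{ak} proved that a group is solvable if all its irredundant generating sets have the same size; such groups include the matroid groups of Scapellato and Verardi \cite{sv}. Their theorem could take the place of our second and third steps, but it also rests on \cite{lm} and on the classification, and we do not use it. Their proof applies the Frattini argument for a purpose similar to ours. The idea of reading the MGSE property as a restriction on a graph, as in (\ref{eq:edge}) below, appears for $d(G)=2$ in \cite{alars}. The count which ends the proof of Lemma \ref{lemma:normal} is the classical one from the proof of Schmidt's theorem on minimal non-nilpotent groups \cite[9.1.9]{rob}.

Our method also gives a short proof of the full classification, which was obtained by combining \cite{alars} and \cite{lmc}. We write $\Phi(G)$ for the Frattini subgroup.

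\begin{theorem}\label{theorem:list}
A non-cyclic finite group $G$ has the MGSE property if and only if one of the following holds:
\begin{enumerate}
\item $G$ has prime power order;
\item $G/\Phi(G)\cong W^\delta\rtimes C$, where $C$ has prime order, $W$ is a faithful irreducible $C$-module and $\delta\geq 1$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{section:list}, which is not needed for Theorem \ref{theorem:main}. We do not consider the separate question, also studied in \cite{lmc}, of how many generators of an arbitrary finite group can be chosen in a given maximal subgroup.

\section{Proof of Theorem \ref{theorem:main}}

Cyclic groups are solvable, so throughout this section $G$ is a non-cyclic group with the MGSE property and $d=d(G)\geq 2$. A \emph{basis} is a generating set of $G$ of size $d$.

\begin{lemma}\label{lemma:subgroup}
If $\{x_1,\dots,x_d\}$ is a basis, then
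\[
H=\{g\in G : \langle x_1,\dots,x_{d-1},g\rangle\neq G\}
\]
is a proper subgroup of $G$.
\end{lemma}

\begin{proof}
Write $a\sim b$ if $\langle x_1,\dots,x_{d-2},a,b\rangle=G$. Whether $a\sim b$ holds depends only on the subgroup $\langle a,b\rangle$. Let
\[
V=\{a\in G : a\sim b \text{ for some } b\in G\},\qquad K=\{g\in G: Vg=V\}.
\]
Then $V=V^{-1}$, and $1\notin V$ by the minimality of $d$. Hence the subgroup $K$ is disjoint from $V$. Moreover,
\begin{equation}\label{eq:edge}
\text{if $a\sim b$ and $c\in V$, then $c\sim a$ or $c\sim b$.}
\end{equation}
Indeed, choose $c'\sim c$. By the MGSE property, the last entry of $(x_1,\dots,x_{d-2},c,c')$ can be replaced by an entry of $(x_1,\dots,x_{d-2},a,b)$, and by the minimality of $d$ this entry is $a$ or $b$. In particular, the graph defined by $\sim$ on $V$ is connected.

We claim that $G=V\cup K$. Let $g\in (V^{-1}V)\setminus V$, so that the set
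\[
U=\{u\in V: ug\in V\}
\]
is non-empty. Suppose that $u\in U$ and $v\sim u$. Then $vu^{-1}\sim u$, while $ug\not\sim u$ because $g\notin V$. So (\ref{eq:edge}) gives $ug\sim vu^{-1}$. Therefore $ug\sim (vu^{-1})(ug)=vg$, and $v\in U$. By connectedness $U=V$, that is, $g\in K$. This shows that $VV=V^{-1}V\subseteq V\cup K$. Since also $VK=V$ and $KV=(VK)^{-1}=V$, the set $V\cup K$ is a subgroup. Now $x_1,\dots,x_{d-2}\in K$ and $x_{d-1},x_d\in V$, so the claim follows.

Put $x=x_{d-1}$, so that $H=\{g\in G: g\not\sim x\}$. We have $1\in H$ and $x_d\notin H$. Suppose that $a,b\in H$ but $ab\sim x$. Then $ab\notin K$, so by the claim some $c\in\{a,b\}$ lies in $V$. As $c\not\sim x$, it follows from (\ref{eq:edge}) that $c\sim ab$, which means that $a\sim b$. But then (\ref{eq:edge}) gives $x\sim a$ or $x\sim b$, a contradiction. Thus $H$ is closed under multiplication.
\end{proof}

The MGSE property says that the bases satisfy the exchange axiom, so they are the bases of a matroid on the set $G$. We recall the standard terminology.

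\begin{definition}
A \emph{hyperplane} is a subset of $G$ which is maximal subject to containing no basis. A \emph{flat} is an intersection of hyperplanes, with $G$ counted as the empty intersection. A flat $E$ \emph{covers} a flat $F$ if $F\subsetneq E$ and no flat lies strictly between them.
\end{definition}

We need two facts which hold in every finite matroid; see \cite[Chapter 1]{oxley}.
\begin{itemize}
\item[(M1)] Every hyperplane has the form $\{g : I\cup\{g\}\text{ is not a basis}\}$, where $I$ is a basis with one element removed.
\item[(M2)] If $F$ is a flat and $g\notin F$, then the smallest flat containing $F\cup\{g\}$ covers~$F$.
\end{itemize}

\begin{corollary}\label{cor:hyperplanes}
The hyperplanes are precisely the maximal subgroups of $G$. Hence the flats are precisely the intersections of maximal subgroups.
\end{corollary}

\begin{proof}
By (M1) and Lemma \ref{lemma:subgroup}, every hyperplane is a proper subgroup, and so lies in a maximal subgroup. Every maximal subgroup contains no basis, and so lies in a hyperplane. By maximality, both inclusions are equalities.
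\end{proof}

\begin{lemma}\label{lemma:normal}
Let $R\neq G$ be a flat which is normal in $G$. Then some flat covering $R$ is normal in $G$.
\end{lemma}

Before proving this lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $R$ be the largest solvable normal subgroup of $G$, and suppose that $R\neq G$. The normal subgroup $\Phi(G/R)$ of $G/R$ is nilpotent, hence trivial, so $R$ is a flat by Corollary \ref{cor:hyperplanes}. By Lemma \ref{lemma:normal}, there is a normal flat $P$ covering $R$.

Choose a Sylow subgroup $Q$ of $P$ which is not contained in $R$. The subgroup $RQ$ is solvable and larger than $R$, so it is not normal in $G$. Let $M$ be a maximal subgroup containing $N_G(RQ)$. Then $M$ contains both $RQ$ and $N_G(Q)$. Since $M\cap P$ is a flat which properly contains $R$, we have $P\leq M$. The Frattini argument now gives $G=PN_G(Q)\leq M$, a contradiction.
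\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:normal}]
Call a flat which covers $R$ a \emph{point}. Conjugation by $G$ permutes the points, and two distinct points intersect in $R$. By (M2), every $x\in G\setminus R$ lies in a unique point $P_x$, namely the smallest flat containing $R\cup\{x\}$. If $X$ is a subgroup containing a point $P$, then
\begin{equation}\label{eq:count}
\Bigl|\,\bigcup_{g\in X}(P^g\setminus R)\Bigr|=|X:N_X(P)|\,(|P|-|R|).
\end{equation}

Suppose that no point is normal in $G$. For each $x\in G\setminus R$, choose a maximal subgroup $M_x$ containing $N_G(P_x)$, and put
\[
\Omega_x=\{y\in G\setminus R : P_y \text{ is not conjugate to } P_x \text{ in } G\}.
\]
Let $c_x=1-(|P_x|-|R|)/|N_G(P_x)|$, which is positive. Applying (\ref{eq:count}) with $X=G$ and with $X=M_x$, we get
\[
|\Omega_x|=c_x|G|-|R|,\qquad |\Omega_x\cap M_x|\leq c_x|M_x|-|R|.
\]
Since $|M_x|\leq |G|/2$, it follows that $|\Omega_x\cap M_x|<|\Omega_x|/2$.

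Let $\Delta$ be the set of pairs $(x,y)$ with $x\in G\setminus R$ and $y\in\Omega_x$. Summing the last inequality over $x$, we see that fewer than $|\Delta|/2$ of these pairs have $y\in M_x$. As $\Delta$ is symmetric, fewer than $|\Delta|/2$ have $x\in M_y$. Hence there is a pair $(x,y)\in\Delta$ with
\[
y\notin M_x\quad\text{and}\quad x\notin M_y.
\]

Let $L$ be the smallest flat containing $R\cup\{x,y\}$. By (M2), $L$ covers $P_x$. The flat $L\cap M_x$ contains $P_x$ but not $y$, so it equals $P_x$, and therefore $N_L(P_x)=P_x$. By (\ref{eq:count}), the $L$-conjugates of $P_x$ together contain
\[
|L|\left(1-\frac{|R|}{|P_x|}\right)\geq\frac{|L|}{2}
\]
elements of $L\setminus R$. By symmetry, the $L$-conjugates of $P_y$ also contain at least $|L|/2$ elements of $L\setminus R$. These two sets of elements are disjoint, because $P_x$ and $P_y$ are not conjugate. Thus $|L\setminus R|\geq |L|$, which is absurd.
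\end{proof}

\section{Flats and the Frattini quotient}\label{section:list}

A set generates $G$ if and only if its image generates $G/\Phi(G)$, so $G$ has the MGSE property if and only if $G/\Phi(G)$ does. Also, $G$ has prime power order if and only if $G/\Phi(G)$ is elementary abelian. In that case the MGSE property is the Steinitz exchange lemma for vector spaces, as observed in \cite{cam}. Theorem \ref{theorem:list} therefore follows from the next two propositions.

\begin{prop}
Let $G$ be a non-cyclic group with the MGSE property and with $\Phi(G)=1$. Then either $G$ is elementary abelian, or $G\cong W^\delta\rtimes C$ as in Theorem \ref{theorem:list}(2).
\end{prop}

\begin{proof}
The trivial subgroup is a flat. For $x\neq 1$, let $P_x$ be the smallest flat containing $x$; it covers $1$. By Theorem \ref{theorem:main}, $G$ has a normal subgroup $M\neq 1$ of prime index $q$, and $M$ is a flat. If $y\notin M$, then $y^q\in P_y\cap M=1$. In particular $G=M\rtimes C$ with $|C|=q$.

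Let $1\neq x\in M$. If $y\notin M$, then the smallest flat $L$ containing $x$ and $y$ covers $P_x$, so $P_x=L\cap M$ is normalised by $y$. The elements outside $M$ generate $G$, so $P_x$ is normal in $G$. Take a minimal normal subgroup $A$ of $G$ inside $P_x$, and a maximal subgroup $H$ not containing $A$. Then $G=AH$ and $H\cap P_x=1$, whence $P_x=A(H\cap P_x)=A$.

Thus $M$ is a union of minimal normal subgroups of $G$. These are abelian and commute with one another, so $M$ is a direct sum of irreducible $C$-modules. If $A$ and $B$ are two distinct summands, choose $1\neq a\in A$ and $1\neq b\in B$. The irreducible module $P_{ab}$ lies in $A\times B$ and projects non-trivially to both factors, so $A\cong P_{ab}\cong B$. Hence $M\cong W^\delta$ with $W$ irreducible. If $W$ is not faithful, then $G$ is abelian. It is then elementary abelian, since the elements outside $M$ have order $q$.
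\end{proof}

For the converse we follow \cite{alars}, and include a proof of the linear criterion for generation which is quoted there.

\begin{prop}
If $G=W^\delta\rtimes C$ is as in Theorem \ref{theorem:list}(2), then $G$ has the MGSE property.
\end{prop}

\begin{proof}
We may identify $W$ with a finite field $\F=\F_p[\zeta]$ and $C$ with $\langle\zeta\rangle\leq\F^\times$. Then $G$ consists of the pairs $(v,\lambda)\in\F^\delta\times C$, with $(v,\lambda)(w,\mu)=(v+\lambda w,\lambda\mu)$. Define $\theta\colon G\to\F^{\delta+1}$ by $\theta(v,\lambda)=(v,1-\lambda)$. By the Steinitz exchange lemma, it is enough to show that a subset $X$ generates $G$ if and only if $\theta(X)$ spans $\F^{\delta+1}$.

For $g=(v,\lambda)$ and $h\in G$ we have $\theta(gh)=\theta(g)+\lambda\theta(h)$. Hence $\theta(X)$ and $\theta(\langle X\rangle)$ span the same subspace, for every $X\subseteq G$. Since $\theta(G)$ spans $\F^{\delta+1}$, this proves one implication.

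Conversely, suppose that $\theta(X)$ spans $\F^{\delta+1}$, and let $H=\langle X\rangle$. Then $H\not\leq\F^\delta$, so $H$ contains an element $h=(v,\zeta)$, as $C$ has prime order. The subgroup $T=H\cap\F^\delta$ is invariant under multiplication by $\zeta$, so it is an $\F$-subspace. Since $H=T\langle h\rangle$, the space $\F^{\delta+1}$ is spanned by $\theta(T)$ and $\theta(h)$. Therefore $\dim T=\delta$ and $H=G$.
\end{proof}

\end{document}
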